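\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\RM}{RM}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Almost-Reed--Muller Codes Achieve Constant Rates: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, H\k{a}z\l{}a and Nachum proved that, on any binary symmetric
channel of positive capacity, a Reed--Muller code of small constant
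rate can be successively decoded once a $\delta$ fraction of its
monomials is discarded. This paper gives a short, self-contained proof
of their theorem. It rests on two elementary inequalities, one obtained
by translating an information set and the other by restricting to
subcubes. It uses no polarization theorem, sharp threshold or Fourier
analysis. The rate is at least the original one for all parameters, and
its dependence on $\delta$ improves from $\delta^{9/8+o(1)}$ to
$\Omega(1/\log(1/\delta))$.
\end{abstract}

\section{Introduction}

Let $n:=2^m$. For $A\subseteq[m]$, write $v_A$ for the monomial
$\prod_{i\in A}x_i$, viewed as a function from $\{0,1\}^m$ to $\F_2$.
A family $\cA$ of subsets of $[m]$ defines a code of length $n$,
\begin{align*}
  \RM(m,\cA):=\Span\{v_A:A\in\cA\}\;.
\end{align*}
Taking all sets of size at most $r$ gives the Reed--Muller (RM) code
$\RM(m,r)$. In 2020 it was not known whether RM codes of constant rate
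withstand a constant fraction of random errors. Abbe, H\k{a}z\l{}a and
Nachum~\cite{AHN20} showed that they do after a small modification.

\begin{definition}[\cite{AHN20}]
  The code $\RM(m,\cA)$ is \emph{$\delta$-almost Reed--Muller} if, for
  some $r$, the family $\cA$ consists of at least a $1-\delta$ fraction
  of the sets of size at most $r$, and of no other sets.
\end{definition}

\begin{theorem}[\cite{AHN20}; cf.~Theorem~\ref{thm:main} and
Corollary~\ref{cor:rates}]\label{thm:simple}
  Fix $\delta>0$ and $0<p<1/2$. Some family of $\delta$-almost
  Reed--Muller codes, with rate bounded away from zero, has vanishing
  block error probability on the binary symmetric channel
  $\mathrm{BSC}(p)$.
\end{theorem}

The full theorem of~\cite{AHN20} also specifies the codes, the
(inefficient) successive decoder and the rate, and it bounds the error
probability by $n^{-c}$ for every $c$. We prove all of this.

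Our starting point is that the theorem allows us to lose a $\delta$
fraction of the \emph{dimension} of the code. So the entropy of the
codeword given the channel output need not be $o(n)$. It only has to be
less than $\delta$ times the dimension, and at a small constant rate
this follows from translation invariance alone. By the chain rule, all
but a $\delta$ fraction of the coefficients can then be guessed with a
constant advantage. Adding $t$ variables gives $2^t$ independent chances
to guess such a coefficient, and for $t=o(\sqrt m)$ it barely changes
the rate.

\subsection{Relation to earlier proofs}\label{sec:related}

The argument in~\cite{AHN20} starts from the polarization theorem of
Abbe and Ye~\cite{AY19}. It uses nonlinear permutations of the cube to
compare the channels of different monomials, and random walk estimates
to show that the resulting partial order expands. None of these steps
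is needed here.

Much more is now known about exact RM codes. H\k{a}z\l{}a, Samorodnitsky
and Sberlo~\cite{HSS21} obtained constant rates from norm inequalities
for the noise operator and the sharp threshold on the erasure
channel~\cite{KKMPSU17}. Reeves and Pfister~\cite{RP24} reached capacity
for the bit error, and Abbe and Sandon~\cite{AS23a} for the block error;
see also~\cite{PR25,ASSV24}. The shortest of these arguments that we
know is the camellia proof~\cite{AS23b}. It obtains a weak estimate of
one bit, boosts it over affine subspaces, and controls the covariances
by Fourier analysis. It bounds only the bit error, so it could replace
just the first of our two lemmas, whose proof is three applications of
Jensen's inequality.

Both lemmas have close antecedents. Rao and
Sprumont~\cite[Theorem~1.1]{RS24} proved that a transitive binary linear
code of dimension $k$ has at most $2^{h(\omega)k}$ words of relative
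weight $\omega$. Inequality~\eqref{eq:weights} below is the generating
function form of their bound. Inequality~\eqref{eq:renyi} is the
standard comparison with Arimoto's conditional entropy of order
$1/2$~\cite{Ari77}. Lemma~\ref{lem:subcubes} is an iterated form of the
comparison with Ar\i{}kan's ``$+$'' transform~\cite{Ari09} that was made
for RM codes in~\cite{AY19}. Dropping $o(\sqrt m)$ variables at no cost
in rate is also central to~\cite{RP24,AS23a,AS23b}. Our contribution is
the observation that these ingredients, joined by one averaging step,
already prove the theorem.

\section{Background and Notation}

\subsection{Our setting}

Fix $0<p<1/2$. We use the decoding order of~\cite{AY19,AHN20}.

\begin{definition}[Decoding order]
  For distinct $A,B\subseteq[m]$, put $A<B$ if $|A|>|B|$, or if
  $|A|=|B|$ and the largest element of the symmetric difference
  $A\triangle B$ belongs to $B$.
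\end{definition}

All we need from this total order is that larger sets come first.

We will work with a subset $S\subseteq[m]$ of the variables. Let
$(U_A)_{A\subseteq S}$ be independent uniform bits. Let $E$ be an
independent vector of i.i.d.\ $\mathrm{Ber}(p)$ bits indexed by
$\{0,1\}^S$, and let $Y:=\sum_{A\subseteq S}U_Av_A+E$. At set $A$, the
successive decoder knows $Y$ and $U_{<A}:=(U_B)_{B<A}$. After
subtracting the known terms from $Y$, it is left with the output of the
following channel on input $U_A$:
\begin{align*}
  W_A^S:\quad u\longmapsto uv_A+G+E\;,\qquad
  G\text{ uniform in }L_A^S:=\Span\{v_B:B\subseteq S,\ B>A\}\;.
\end{align*}
The bits $U_{<A}$ are independent of this input and output.

For a channel $W$ with binary input and finite output, let $H(W)$ be the
entropy of a uniform input given the output. Let
$Z(W):=\sum_y\sqrt{W(y\mid0)W(y\mid1)}$ be the Bhattacharyya parameter.
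We set
\begin{align*}
  H_A^S:=H(W_A^S)=H(U_A\mid U_{<A},Y)\;,\qquad Z_A^S:=Z(W_A^S)\;.
\end{align*}
The superscript is omitted when $S=[m]$. Then $H_A$ and $Z_A$ are the
quantities studied in~\cite{AHN20}.

\begin{definition}[Successive decoding]
  Given a received word $y$, the successive decoder for $\RM(m,\cA)$
  visits the subsets of $[m]$ in the decoding order. For $A\notin\cA$ it
  sets $\hat u_A:=0$. For $A\in\cA$ it takes as $\hat u_A$ a bit $u$
  maximizing $W_A\big(y-\sum_{B<A}\hat u_Bv_B\mid u\big)$.
\end{definition}

\subsection{Other notation}

We write $\log$ for the base two logarithm, $h$ for the binary entropy,
$\Phi$ for the standard normal distribution function and $|c|$ for the
Hamming weight of $c$. We put $\binom m{\le r}:=\sum_{i\le r}\binom mi$.
The capacity and the Bhattacharyya parameter of $\mathrm{BSC}(p)$ are
\begin{align*}
  C:=1-h(p)\;,\qquad \zeta:=2\sqrt{p(1-p)}<1\;.
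\end{align*}

\section{Preliminaries}

The following facts are standard (see~\cite{Ari09} for the background).
We include the proofs.

\begin{fact}\label{fac:z}
  Let $W$ be a channel with binary input.
  \begin{enumerate}
  \item $Z(W)^2\le H(W)$.
  \item Passing the output through another channel does not decrease $Z$.
  \item The channel that sends its input through $j$ independent copies
    of $W$ has parameter $Z(W)^j$.
  \end{enumerate}
\end{fact}

\begin{proof}
  If $q$ is the posterior probability that the input is $1$, then
  $Z(W)=\mathbb{E}\,2\sqrt{q(1-q)}$ and $H(W)=\mathbb{E}\,h(q)$. The
  first item follows from Jensen's inequality and the well-known bound
  $4q(1-q)\le h(q)$. The second is Cauchy--Schwarz. In the third, the
  sum defining $Z$ factors.
\end{proof}

\begin{fact}\label{fac:decoding}
  For every transmitted codeword of $\RM(m,\cA)$, successive decoding
  fails with probability at most $\sum_{A\in\cA}Z_A$.
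\end{fact}

\begin{proof}
  Let $\sum_Bu_Bv_B$ be the codeword. If the first mistake occurs at
  $A\in\cA$, then the word $w:=u_Av_A+g+E$, where
  $g:=\sum_{B>A}u_Bv_B\in L_A$, satisfies
  $W_A(w\mid 1-u_A)\ge W_A(w\mid u_A)$. Adding an element of $L_A$ to
  $w$ changes neither side. Hence the probability of this inequality is
  the same as for uniform $g\in L_A$, and that is at most
  $\sum_w\min\big(W_A(w\mid0),W_A(w\mid1)\big)\le Z_A$. Take a union
  bound over $A$.
\end{proof}

\begin{fact}\label{fac:clt}
  Fix $0<R_0<1$ and let $r$ be the least integer with
  $\binom m{\le r}\ge R_0n$. Then $r=m/2+O(\sqrt m)$, and
  $\binom{m-t}{\le r}=(R_0+o(1))2^{m-t}$ whenever $t=o(\sqrt m)$.
\end{fact}

\begin{proof}
  The central limit theorem gives
  $r=\frac m2+\big(\frac12\Phi^{-1}(R_0)+o(1)\big)\sqrt m$. The same
  formula holds with $m-t$ in place of $m$, so the central limit theorem
  also gives the second claim.
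\end{proof}

\section{Our Result}

We study the same codes as~\cite{AHN20}.

\begin{definition}
  $\RM(m,r,\delta)$ denotes a code $\RM(m,\cA)$ in which $\cA$ consists
  of the $\lceil(1-\delta)\binom m{\le r}\rceil$ sets of size at most
  $r$ with the smallest values of $Z_A$. Ties are broken arbitrarily.
\end{definition}

\begin{theorem}\label{thm:main}
  Let $0<p<1/2$ and $0<R_0,\delta<1$ satisfy
  \begin{align}\label{eq:condition}
    \log\big(1+\zeta^{1/R_0}\big)<\delta\;,
  \end{align}
  and let $r=r(m)$ be the least integer with $\binom m{\le r}\ge R_0n$.
  Then:
  \begin{itemize}
  \item The rate of $\RM(m,r,\delta)$ is at least $(1-\delta)R_0$.
  \item For all large $m$, successive decoding of $\RM(m,r,\delta)$ on
    $\mathrm{BSC}(p)$ fails with probability at most
    $n\cdot2^{-2^{m^{1/3}}}$. For every fixed $c$, this is eventually
    less than $n^{-c}$.
  \end{itemize}
\end{theorem}

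Since $\zeta<1$, condition~\eqref{eq:condition} holds for all small
$R_0>0$, which gives Theorem~\ref{thm:simple}. The explicit rates below
are checked in Section~\ref{sec:rates}.

\begin{corollary}\label{cor:rates}
  Let $0<p<1/2$ and $0<\delta<1$. The conclusions of
  Theorem~\ref{thm:main} hold in each of these cases:
  \begin{enumerate}
  \item $0<R_0\le C/\big(2\ln(2/\delta)\big)$.
  \item $0<C-2\delta\le1/2$ and $R_0=\Phi(2\alpha)$, where
    $\alpha:=2\gamma-\sqrt{\frac9{32}\ln(2/\delta^2)}$ and
    $\gamma:=\frac12\Phi^{-1}(C-2\delta)$.
  \end{enumerate}
\end{corollary}

The second case is the main theorem of~\cite{AHN20}, with its hypotheses
and its constants.

\section{Proof Outline}

The first lemma bounds the average entropy of the low-degree
coefficients.

\begin{lemma}\label{lem:entropy}
  Let $S\subseteq[m]$, $r\ge0$, $N:=2^{|S|}$ and
  $k:=\binom{|S|}{\le r}$. Then
  \begin{align*}
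    \sum_{A\subseteq S,\ |A|\le r}H_A^S\le k\log\big(1+\zeta^{N/k}\big)\;.
  \end{align*}
\end{lemma}

The second says that each variable outside $S$ at least squares the
Bhattacharyya parameter.

\begin{lemma}\label{lem:subcubes}
  If $A\subseteq S\subseteq[m]$ and $|S|=m-t$, then
  $Z_A\le\big(Z_A^S\big)^{2^t}$.
\end{lemma}

Call $A$ bad if $Z_A$ is not extremely small. By
Lemma~\ref{lem:subcubes}, a bad set contained in $S$ has $H_A^S$ close
to $1$, so Lemma~\ref{lem:entropy} limits the number of such sets. A
random $S$ contains about a $2^{-t}$ fraction of the bad sets, and it
also reduces the dimension by a factor of about $2^t$. The two factors
cancel, and the fraction of bad sets is at most
$\log(1+\zeta^{1/R_0})+o(1)$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof of Lemma~\ref{lem:entropy}}

Let $\cC:=\Span\{v_A:A\subseteq S,\ |A|\le r\}$, a code of length $N$
and dimension $k$. The sets of size greater than $r$ are decoded first.
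By the chain rule, the sum in the lemma is therefore $H(X\mid X+E)$,
where $X$ is uniform in $\cC$.

By Jensen's inequality, a distribution $q$ has entropy
$2\sum_cq_c\log q_c^{-1/2}\le\log\big(\sum_c\sqrt{q_c}\big)^2$. Apply
this to the posterior distribution of $X$, and use Jensen's inequality
again to average over the output:
\begin{align}\label{eq:renyi}
  H(X\mid X+E)
  \le\log\sum_y\Big(\sum_{c\in\cC}\sqrt{\Pr[X=c,\ X+E=y]}\Big)^2
  =\log\Big(2^{-k}\sum_{c,c'\in\cC}\zeta^{|c+c'|}\Big)
  =\log\sum_{c\in\cC}\zeta^{|c|}\;.
\end{align}

Choose an information set of $\cC$, that is, a set
$I\subseteq\{0,1\}^S$ of $k$ points on which the codewords take each of
the $2^k$ possible patterns exactly once. Translating the variables
preserves degree, so each translate $I+a$ is an information set too.
Let $w_a(c)$ be the weight of $c$ on $I+a$. Every point lies in $I+a$
for exactly $k$ of the $N$ values of $a$, so $|c|$ is the average of
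$\frac Nkw_a(c)$ over $a$. By convexity of $s\mapsto\zeta^s$,
\begin{align}\label{eq:weights}
  \sum_{c\in\cC}\zeta^{|c|}
  \le\frac1N\sum_a\sum_{c\in\cC}\zeta^{(N/k)w_a(c)}
  =\big(1+\zeta^{N/k}\big)^k\;.
\end{align}
Together, \eqref{eq:renyi} and~\eqref{eq:weights} prove the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:subcubes}}

Split $\{0,1\}^m$ into $2^t$ subcubes according to the value $a$ of the
variables outside $S$. On each subcube, $v_A$ is unchanged, while $v_B$
becomes $0$ or $v_{B\cap S}$. If $B>A$, then $B\cap S\ge B>A$. Hence the
output $uv_A+G+E$ of $W_A$ splits into $2^t$ words
\begin{align*}
  uv_A+G_a+E_a\;,\qquad G_a\in L_A^S\;,
\end{align*}
with independent noise vectors $E_a$. Add to each word its own fresh
uniform element of $L_A^S$. Whatever the $G_a$ are, this replaces them
by independent uniform elements of $L_A^S$. We have thus turned one use
of $W_A$ into $2^t$ independent uses of $W_A^S$ with the same input.
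Items 2 and 3 of Fact~\ref{fac:z} finish the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The rate bound holds by definition. For the error bound, let
\begin{align*}
  t:=2\lceil m^{1/3}\rceil\;,\qquad
  \theta:=2^{-2^{t/2}}\;,\qquad
  \cB:=\{A\subseteq[m]:|A|\le r,\ Z_A>\theta\}\;.
\end{align*}
By Fact~\ref{fac:clt}, a uniformly random set $S\subseteq[m]$ of size
$m-t$ contains a given $A\in\cB$ with probability
\begin{align*}
  \prod_{i=0}^{t-1}\frac{m-|A|-i}{m-i}
  \ge\Big(\frac{m-r-t}{m}\Big)^t
  \ge 2^{-t}\big(1-O(m^{-1/2})\big)^t=(1-o(1))2^{-t}\;.
\end{align*}
So we can fix an $S$ that contains at least $(1-o(1))2^{-t}|\cB|$
members of $\cB$. For each of them, Fact~\ref{fac:z}.1 and
Lemma~\ref{lem:subcubes} give
\begin{align*}
  H_A^S\ge\big(Z_A^S\big)^2\ge\theta^{2/2^t}=1-o(1)\;.
\end{align*}
Now apply Lemma~\ref{lem:entropy} to $S$. Here $N=2^{-t}n$, and
$k=(R_0+o(1))N$ by Fact~\ref{fac:clt}, so
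\begin{align}\label{eq:count}
  (1-o(1))\,2^{-t}|\cB|
  \le\sum_{A\subseteq S,\ |A|\le r}H_A^S
  \le\Big(\log\big(1+\zeta^{1/R_0}\big)+o(1)\Big)R_0\,2^{-t}n\;.
\end{align}
By~\eqref{eq:condition}, for large $m$ we get
$|\cB|\le\delta R_0n\le\delta\binom m{\le r}$. At least
$\lceil(1-\delta)\binom m{\le r}\rceil$ sets of size at most $r$
therefore have $Z_A\le\theta$, and so every set used by
$\RM(m,r,\delta)$ does. By Fact~\ref{fac:decoding}, the error
probability is at most $n\theta\le n\cdot2^{-2^{m^{1/3}}}$.\qed

\section{Limits of the Argument}

Lemma~\ref{lem:entropy} uses only the transitivity of the code, and
transitivity cannot give $\delta\to0$ at a fixed rate. Indeed, a direct
sum of $k$ repetition codes of fixed length is transitive and attains
equality in~\eqref{eq:weights}; this is the extremal example
of~\cite{RS24}. Its conditional entropy is a positive constant times $k$.

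Any better entropy bound can be substituted in~\eqref{eq:count}. For
instance, RM codes with rate tending to $R_0<C$ have vanishing bit error
probability~\cite{RP24,AS23b}. By Fano's inequality, the sum
in~\eqref{eq:count} is then $o(N)$. With that deeper input,
condition~\eqref{eq:condition} can be replaced by $R_0<C$. We do not use
this anywhere else.

\section{Remaining Proof: Corollary~\ref{cor:rates}}\label{sec:rates}

In the first case $R_0<1$, because $2\ln2>1$. From
$\zeta^2=4p(1-p)\le h(p)=1-C\le e^{-C}$ we get
$\zeta^{1/R_0}\le e^{-C/(2R_0)}\le\delta/2$. Since
$\log(1+\delta/2)\le\delta/(2\ln2)<\delta$,
condition~\eqref{eq:condition} holds.

We reduce the second case to the first. Put $a:=-2\gamma\ge0$ and
$b:=\sqrt{\frac98\ln(2/\delta^2)}$, so that $2\alpha=-2a-b$ and
$\Phi(-a)=C-2\delta$. Using $(s+b)^2\ge s^2+b^2$ for $s\ge0$ in the
Gaussian integral, and then $b^2\ge\ln(2/\delta^2)$,
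\begin{align*}
  R_0\le\Phi(-a-b)\le e^{-b^2/2}\,\Phi(-a)\le\frac{\delta C}{\sqrt2}\;.
\end{align*}
Finally, $\delta<1/2$ and $\delta\ln(2/\delta)$ is increasing on
$(0,1/2]$, so $\delta\ln(2/\delta)\le\ln2<1/\sqrt2$. Hence
$R_0\le C/\big(2\ln(2/\delta)\big)$.\qed

\begin{thebibliography}{KKM{\textsuperscript{+}}17}

\bibitem[AHN20]{AHN20}
E.~Abbe, J.~H\k{a}z\l{}a and I.~Nachum.
Almost-Reed--Muller codes achieve constant rates for random errors.
arXiv:2004.09590, 2020.

\bibitem[Ari77]{Ari77}
S.~Arimoto.
Information measures and capacity of order $\alpha$ for discrete
memoryless channels.
In \emph{Topics in Information Theory}, North-Holland, 1977.

\bibitem[Ar\i09]{Ari09}
E.~Ar\i{}kan.
Channel polarization: A method for constructing capacity-achieving codes
for symmetric binary-input memoryless channels.
\emph{IEEE Trans.\ Inform.\ Theory}, 55(7):3051--3073, 2009.

\bibitem[AS23a]{AS23a}
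E.~Abbe and C.~Sandon.
A proof that Reed--Muller codes achieve Shannon capacity on symmetric
channels. In \emph{FOCS}, 2023. arXiv:2304.02509.

\bibitem[AS23b]{AS23b}
E.~Abbe and C.~Sandon.
Reed--Muller codes have vanishing bit-error probability below capacity:
a simple tighter proof via camellia boosting. arXiv:2312.04329, 2023.

\bibitem[ASSV24]{ASSV24}
E.~Abbe, C.~Sandon, V.~Shashkov and M.~Viazovska.
Polynomial Freiman--Ruzsa, Reed--Muller codes and Shannon capacity.
arXiv:2411.13493, 2024.

\bibitem[AY19]{AY19}
E.~Abbe and M.~Ye.
Reed--Muller codes polarize. In \emph{FOCS}, 2019. arXiv:1901.11533.

\bibitem[HSS21]{HSS21}
J.~H\k{a}z\l{}a, A.~Samorodnitsky and O.~Sberlo.
On codes decoding a constant fraction of errors on the BSC.
In \emph{STOC}, pages 1479--1488, 2021.

\bibitem[KKM{\textsuperscript{+}}17]{KKMPSU17}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D.~Pfister,
E.~\c{S}a\c{s}o\u{g}lu and R.~Urbanke.
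Reed--Muller codes achieve capacity on erasure channels.
\emph{IEEE Trans.\ Inform.\ Theory}, 63(7), 2017.

\bibitem[PR25]{PR25}
H.~D.~Pfister and G.~Reeves.
From symmetry to capacity: Nested codes on binary memoryless symmetric
channels. arXiv:2504.15394, 2025.

\bibitem[RP24]{RP24}
G.~Reeves and H.~D.~Pfister.
Reed--Muller codes on BMS channels achieve vanishing bit-error
probability for all rates below capacity.
\emph{IEEE Trans.\ Inform.\ Theory}, 70(2), 2024.

\bibitem[RS24]{RS24}
A.~Rao and O.~Sprumont.
A criterion for decoding on the binary symmetric channel.
\emph{Adv.\ Math.\ Commun.}, 2024. doi:10.3934/amc.2024007,
arXiv:2202.00240.

\end{thebibliography}

\end{document}
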